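\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\So}{\mathfrak{so}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fbar}{\overline{F}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Trd}{Trd}

\title[The bracket width of simple Lie algebras]{The bracket width of simple Lie algebras via orthogonal Cartan subalgebras}
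\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a field of characteristic $0$, and let $\g$ be a finite-dimensional absolutely simple Lie algebra over $F$. We study which Dynkin types force every element of $\g$ to be a single bracket. We prove that the types $A_1$, $B_n$, $C_n$, $D_{4k+2}$ and $G_2$ do so, and that the types $A_n$ ($n\geq 2$), $D_{2k+1}$, $D_4$ and $E_6$ do not. In the remaining types, every element is a bracket if $F$ is a local field or a number field, and over any $F$ it becomes a bracket over finite extensions whose degrees have no common factor. This determines exactly the types for which every fiber of the bracket map always carries a zero-cycle of degree one: they are those whose Weyl group contains $-1$, with the single exception of $D_4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $0$, and let $\g$ be a finite-dimensional simple Lie algebra over $F$. Replacing $F$ by the centroid of $\g$, we may assume that $\g$ is absolutely simple, so that it has a Dynkin type. Every element of $\g$ is a sum of brackets $[a,b]$, and the least number of summands which always suffices is the {\em bracket width} of $\g$. Shoda~\cite{Shoda} showed that $\Sl_n(F)$ has width one, and Brown~\cite{Brown} extended this to all split $\g$. Amitsur and Rowen~\cite{AR} did the same for the elements of reduced trace zero in a central simple algebra which is not a division algebra. Over the real numbers, width one is known for the compact forms (see~\cite{DT} and~\cite{MN}) and, by work of Akhiezer~\cite{Akhiezer}, for many noncompact ones. Bergman and Nahlus~\cite{BN} proved that the width never exceeds two.

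This leaves the problem of deciding between the two possible values, which is discussed in~\cite[\S 6]{GKP}, in~\cite{DKR} and in~\cite{Zusmanovich}. It was long expected that only the value one occurs. Recently, however, Jang~\cite{Jang} found a division algebra of degree $4$ containing an element of reduced trace zero which is not a commutator. That example belongs to the type $A_3$. It raises the question of which types admit such examples, and which types have width one over every field.

In this paper we answer this question for all types other than $D_{4k}$ ($k\geq 2$), $F_4$, $E_7$ and $E_8$, and we answer its analogue for zero-cycles for all types. For $x\in\g$, let $i(x)$ be the greatest common divisor of the degrees of the finite extensions $F'/F$ such that $x$ is a bracket in $\g\otimes F'$. Thus $i(x)=1$ exactly when the variety of solutions of $[a,b]=x$ has a zero-cycle of degree one. We show first that every algebra of type $A_1$, $B_n$, $C_n$, $D_{4k+2}$ or $G_2$ has width one. Next, suppose only that the Weyl group of $\g$ contains $-1$. We show that $\g$ has width one if $F$ is a local field or a number field, and that $i(x)=1$ for all $x$ over an arbitrary $F$, unless $\g$ is a trialitarian form of $D_4$. Finally, for each of the types $A_n$ ($n\geq2$), $D_{2k+1}$ and $E_6$ we construct an algebra with an element for which $i(x)$ is even, and for the type $D_4$ we construct one for which $i(x)$ is divisible by $3$. The exception for triality is therefore a real one, although no local field or number field detects it. These statements are collected in Theorem~\ref{main}.

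Our starting point is the familiar fact, used for instance in~\cite{Akhiezer} and~\cite{MN}, that an element orthogonal to a Cartan subalgebra is a bracket. The existence of such a Cartan subalgebra for every element is inherited from semisimple subalgebras of full rank, and also from suitable Levi subalgebras. This is explained in Section~\ref{prep}. In Section~\ref{frames} we look for subalgebras of full rank which are forms of a power of $\Sl_2$. In Section~\ref{special} we work over fields whose absolute Galois group is a pro-$p$ group, where the Sylow subgroups of the Weyl group supply the subalgebras that we need.

The examples are constructed in Section~\ref{examples}. They come from an automorphism of the root system which has prime order, has no fixed vectors, and does not lie in the Weyl group. Such an automorphism gives an action of a finite abelian group on the complex Lie algebra, which we use to twist it. The corresponding gradings are well known; see~\cite{EK}. We pass from rational points of the twist to fixed points of the group by a valuation argument, which is an instance of the fixed point method of Reichstein--Youssin and Koll\'ar--Szab\'o~\cite{RY}.

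We do not decide whether all algebras of type $D_{4k}$ ($k\geq 2$), $F_4$, $E_7$ and $E_8$ have width one over an arbitrary field. By the results above, a counterexample would give a variety having a zero-cycle of degree one but no rational point. It could not be found by the fixed point method, which is insensitive to extensions of degree prime to $p$.

\section{Preparations: Brackets and Cartan subalgebras}\label{prep}

\subsection{Basic notation}\label{notation}

All fields have characteristic $0$, and all Lie algebras have finite dimension. Let $\g$ be a semisimple Lie algebra over $F$, of (absolute) rank $r$. Subalgebras are defined over $F$ unless we say otherwise, and orthogonality refers to the Killing form. An element is {\em regular} if its centralizer is a Cartan subalgebra. The regular elements form a Zariski open set, and each Cartan subalgebra contains one.

Let $\gt$ be a Cartan subalgebra. We write $\Phi$ for the root system of $\g\otimes\Fbar$ with respect to $\gt$, and $W=W(\Phi)$ for its Weyl group. The group $\Gal(\Fbar/F)$ acts on $\Phi$. A {\em subsystem} is a subset $\Psi\subset\Phi$ with $\Psi=-\Psi$ and $(\Psi+\Psi)\cap\Phi\subset\Psi$. If $\Psi$ is Galois-stable, its root spaces generate a semisimple subalgebra with root system $\Psi$. This descends to a subalgebra $\g_\Psi\subset\g$.

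The irreducible root systems with $-1\in W$ are $A_1$, $B_n$, $C_n$, $D_{2m}$, $G_2$, $F_4$, $E_7$ and $E_8$. An algebra of type $D_4$ is {\em trialitarian} if the Galois group acts transitively on the three outer vertices of its Dynkin diagram.

We will twice need to reduce a subspace modulo a valuation. Let $\OO$ be a valuation ring with fraction field $L$, and suppose that $\OO$ contains a field $k$ which maps isomorphically onto the residue field. Let $V$ be a finite-dimensional $k$-vector space. The {\em reduction} of an $L$-subspace $U\subset V\otimes L$ is the image of $U\cap(V\otimes\OO)$ in $V$. It has dimension $\dim_LU$, because the quotient of $V\otimes\OO$ by this intersection is finitely generated and torsion-free, and hence free.

\subsection{Brackets and abelian subalgebras}

\begin{prop}\label{criterion}
Let $x\in\g$.
\begin{enumerate}
\item If $x$ is orthogonal to a Cartan subalgebra, then $x$ is a bracket.
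\item If $x$ is a bracket, then $x$ is orthogonal to an abelian subalgebra of dimension $r$.
\end{enumerate}
\end{prop}

\begin{proof}
For $a\in\g$ the operator $\ad a$ is skew for the Killing form, so $[a,\g]$ is the orthogonal complement of the centralizer of $a$. Claim (1) follows by taking $a$ to be a regular element of the given Cartan subalgebra.

For (2), it is enough to show that the centralizer of any $a$ contains an abelian subalgebra of dimension $r$. Let $c\in\g$ be regular and let $\epsilon$ be an indeterminate. The element $a+\epsilon c$ of $\g\otimes F(\epsilon)$ is regular, since $\epsilon^{-1}a+c$ specializes to $c$. Its centralizer is therefore abelian of dimension $r$. The reduction of this centralizer at $\epsilon=0$ is abelian, has dimension $r$, and commutes with $a$.
\end{proof}

\begin{defn}
A semisimple Lie algebra over $F$ has {\em property} (O) if every $F$-linear form on it vanishes on some Cartan subalgebra.
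\end{defn}

The zero algebra has property (O). By Prop.~\ref{criterion}, every element of an algebra with property (O) is a bracket.

\subsection{Subalgebras of full rank}

\begin{lemma}\label{permanence}
The following algebras have property {\em (O)}:
\begin{enumerate}
\item A form of $\Sl_2$.
\item A direct sum of algebras with property {\em (O)}.
\item An algebra with property {\em (O)} over a finite extension $E/F$, regarded as an algebra over $F$.
\item A semisimple algebra having a semisimple subalgebra of the same rank with property {\em (O)}.
\end{enumerate}
\end{lemma}

\begin{proof}
In a form of $\Sl_2$, each vector which is not isotropic for the Killing form spans a Cartan subalgebra. The kernel of a linear form has dimension at least $2$, so it is not totally isotropic. This proves (1), and (2) is clear.

For (3), an $F$-linear form is the composite of an $E$-linear form with the trace of $E/F$. A Cartan subalgebra over $E$ is nilpotent and self-normalizing, and so is also one over $F$.

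For (4), a Cartan subalgebra of the subalgebra is abelian, consists of semisimple elements, and has dimension equal to the rank. It is therefore a Cartan subalgebra of the whole algebra.
\end{proof}

\begin{defn}
A {\em frame} in $\g$ is a subalgebra $\gs$ with $\gs\otimes\Fbar\cong\Sl_2^r$. A {\em root frame} in an irreducible root system $\Phi$ of rank $r$ is a set $\{\pm\beta_1,\dots,\pm\beta_r\}$, where the $\beta_i$ are mutually orthogonal long roots. (If there is only one root length, all roots are long.)
\end{defn}

The sum of two orthogonal long roots is not a root. A root frame $\Psi$ is therefore a subsystem, and if it is Galois-stable then $\g_\Psi$ is a frame.

\begin{Cor}\label{framecor}
If $\g$ has a frame, then $\g$ has property {\em (O)}.
\end{Cor}

\begin{proof}
A frame is a direct sum of forms of $\Sl_2$ over finite extensions of $F$. Apply Lemma~\ref{permanence}.
\end{proof}

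\subsection{Levi subalgebras}

The next proposition generalizes the classical procedure of conjugating a matrix of trace zero until its diagonal vanishes.

\begin{prop}\label{levi}
Let $\Psi\subset\Phi$ be the subsystem generated by a subset of a base. Assume that $\Gal(\Fbar/F)$ acts on $\Phi$ through $W(\Psi)$. If $\g_\Psi$ has property {\em (O)}, then so does $\g$. In particular, every split semisimple algebra has property {\em (O)}.
\end{prop}

\begin{proof}
Adjoin the missing simple roots one at a time. The resulting subsystems are stable under $W(\Psi)$, so by induction we may assume that just one simple root is missing. Let $h\in\gt\otimes\Fbar$ be the element on which that root takes the value $1$ and the other simple roots vanish. It is fixed by $W(\Psi)$, and so $h\in\gt$. Sorting the eigenspaces of $\ad h$ by sign gives
$$\g=\gu^-\oplus\gl\oplus\gu^+,\qquad \gl=Fh\oplus\g_\Psi.$$
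Let $H\subset\Aut\g$ be generated by the automorphisms $\exp\ad u$, for $u\in\gu^+\cup\gu^-$. Since $\ad h$ is invertible on $\gu^\pm$, we have $\exp(\ad\gu^\pm)h=h+\gu^\pm$, as one sees by solving one eigenspace at a time.

Let $\lambda$ be a linear form on $\g$. We claim that $\lambda(gh)=0$ for some $g\in H$. Suppose not. Then for each $g\in H$ the form $\lambda\circ g$ has no zero on the affine spaces $h+\gu^\pm$, so it vanishes on $\gu^\pm$. Thus $\lambda$ vanishes on the span of $H(\gu^++\gu^-)$. This span is stable under $H$, hence under $\ad\gu^\pm$, and so it contains the subalgebra $\g'$ generated by $\gu^+$ and $\gu^-$. Now $\gl$ normalizes $\g'$, so $\g'$ is an ideal. The complementary ideal is stable under $\ad h$ and meets $\gu^\pm$ trivially, so it commutes with $h$. As it has no center, $h$ lies in $\g'$. Hence $\lambda(h)=0$, a contradiction.

Take $g$ as in the claim, and a Cartan subalgebra $\gc$ of $\g_\Psi$ on which $\lambda\circ g$ vanishes. Then $\lambda$ vanishes on the Cartan subalgebra $g(Fh\oplus\gc)$. The last assertion is the case $\Psi=\emptyset$.
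\end{proof}

\section{Frames}\label{frames}

From now on $\g$ is absolutely simple.

\subsection{The classical types and $G_2$}

We use the classification of forms, for which see~\cite[\S\S 25, 26, 44]{KMRT}. An algebra of type $B_n$ (including $A_1=B_1$) is $\So(q)$ for a quadratic form $q$ of dimension $2n+1$. An algebra of type $C_n$ is the algebra $\Skew(A,\sigma)$ of skew elements for a symplectic involution $\sigma$ on a central simple algebra $A$ of degree $2n$. An algebra of type $D_n$ which is not trialitarian has the same description, with $\sigma$ orthogonal. In both cases the class of $A$ in $\Br(F)$ has order at most $2$, and the index of $A$ is a power of $2$. An algebra of type $G_2$ is the algebra of derivations of an octonion algebra.

\begin{prop}\label{classical}
The algebra $\g$ has a frame in each of the following cases:
\begin{enumerate}
\item $\g$ has type $A_1$, $B_n$, $C_n$ or $G_2$.
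\item $\g=\Skew(A,\sigma)$ has type $D_{2m}$, and the index of $A$ is at most $4$.
\item $\g$ has type $D_{4k+2}$.
\end{enumerate}
\end{prop}

\begin{proof}
For the type $B_n$, write $q$ as an orthogonal sum of forms of dimension $4$ and one form of dimension $1$ or $3$. Over $\Fbar$ we have $\So_4\cong\Sl_2^2$ and $\So_3\cong\Sl_2$. The sum of the orthogonal algebras of the summands is therefore a form of $\Sl_2^n$.

For the type $C_n$, the $\sigma$-symmetric elements of $A$ become over $\Fbar$ the self-adjoint operators on a symplectic space of dimension $2n$. The generalized eigenspaces of such an operator are mutually orthogonal and nondegenerate, so there are at most $n$ of them. The operators for which there are exactly $n$ form a nonempty open set. Since $F$ is infinite, this set contains an element $s\in A$. A self-adjoint operator on a symplectic plane is a scalar, so $s$ is diagonalizable over $\Fbar$, with $n$ orthogonal planes as its eigenspaces. The centralizer of $s$ in $\g$ is a frame.

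For the type $G_2$, choose a quaternion subalgebra $Q$ of the octonion algebra. The map which is $1$ on $Q$ and $-1$ on $Q^\perp$ is an automorphism. The derivations commuting with it make up a form of $\So_4$, which is a frame.

For (2), write $A=\End_D(V)$, where $D$ is a division algebra of degree $d$ dividing $4$. Then $\dim_DV=4m/d$, and $\sigma$ is adjoint to a hermitian form on $V$ relative to an orthogonal involution of $D$. Choose an orthogonal basis of $V$ and divide it into $m$ sets of $4/d$ vectors. Each set gives an algebra of degree $4$ with an orthogonal involution, whose skew elements make up a form of $\So_4$. The sum of these $m$ subalgebras is a frame.

In case (3) the degree of $A$ is $8k+4$. Its index therefore divides $4$, and (2) applies.
\end{proof}

\subsection{Local fields and number fields}

In this subsection $\g$ has one of the types $D_{2m}$, $F_4$, $E_7$, $E_8$. It may be trialitarian. The root frame in the next lemma is Kostant's cascade~\cite{Kostant}.

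\begin{lemma}\label{cascade}
Let $\Delta$ be a base of $\Phi$. There is a root frame which is stable under every automorphism of $\Phi$ carrying $\Delta$ to $\Delta$ or $-\Delta$.
\end{lemma}

\begin{proof}
Select the highest root of each irreducible component. Pass to the system of roots orthogonal to the selected ones, with the inherited notion of positivity, and repeat. The effect of one step on a component is given by
$$E_8\to E_7\to D_6,\qquad D_{2m}\to A_1\times D_{2m-2},\qquad F_4\to C_3\to C_2\to A_1\to\emptyset,$$
where $D_2=A_1\times A_1$. Each selected root is long in $\Phi$ and lowers the rank by one. The selected roots and their negatives therefore form a root frame. It is stable under $-1$ and under the stabilizer of $\Delta$.
\end{proof}

The following way of producing Cartan subalgebras is standard; compare Weisfeiler~\cite{Weisfeiler}.

\begin{prop}\label{quadratic}
If $\g$ becomes quasi-split over an extension $K/F$ of degree at most $2$, then $\g$ has a frame.
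\end{prop}

\begin{proof}
By Lemma~\ref{cascade}, it is enough to find a Cartan subalgebra $\gt$ and a base $\Delta$ such that the Galois group preserves $\{\Delta,-\Delta\}$. If $K=F$, take $\gt$ inside a Borel subalgebra.

Suppose $[K:F]=2$. The variety of Borel subalgebras of $\g\otimes K$ has an open cell which is an affine space over $K$. The Weil restriction of this cell is an affine space over $F$, so its $F$-points are dense. In other words, the pairs $(\gb,\overline{\gb})$, where $\gb$ is defined over $K$ and $\overline{\gb}$ is its conjugate, are dense among all pairs of Borel subalgebras. Being opposite is a nonempty open condition, so we may choose $\gb$ opposite to $\overline{\gb}$. Then $\gb\cap\overline{\gb}$ descends to a Cartan subalgebra of $\g$, and the base defined by $\gb$ has the required property.
\end{proof}

\begin{prop}\label{arithmetic}
If $F$ is a local field or a number field, then $\g$ has a frame.
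\end{prop}

\begin{proof}
We check the hypothesis of Prop.~\ref{quadratic}. It is clear if $F$ is Archimedean. Otherwise, $\g$ is the twist of the Lie algebra of a quasi-split adjoint group $G$ by a class $\xi\in H^1(F,G)$. Let $\tilde{G}$ be the simply connected cover of $G$, and $Z$ its center. By the theorems of Kneser, Harder and Chernousov~\cite[Theorems 6.4 and 6.6]{PR}, the set $H^1(K,\tilde{G})$ is trivial when $K$ is a $p$-adic field or a totally imaginary number field. It therefore suffices to find a quadratic extension $K$ of this kind which kills the image of $\xi$ in $H^2(F,Z)$.

The group $Z$ is trivial, or $\mu_2$, or $R_{E/F}\,\mu_2$ for a quadratic \'etale algebra $E$, or the kernel of the norm $R_{E/F}\,\mu_2\to\mu_2$ for a cubic field $E$. In each case it is a direct factor of $R_{E/F}\,\mu_2$ for an \'etale algebra $E$ of degree at most $3$. So we need only arrange that a given class $\beta\in\Br(E)$ with $2\beta=0$ dies in $\Br(E\otimes K)$.

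A $p$-adic field $F$ has at least three quadratic extensions, and at most one of them embeds in a factor of $E$. Let $K$ be another. It induces a quadratic field extension of every factor of $E$, and so it kills $\beta$.

If $F$ is a number field, choose a nonempty finite set of finite places outside of which $\beta$ is trivial at all finite places. By weak approximation there is a totally imaginary quadratic extension $K$ whose completions at the chosen places are as in the previous paragraph. Then $\beta$ becomes trivial at every place of $E\otimes K$, and hence trivial.
\end{proof}

\section{Extensions of degree prime to $p$}\label{special}

Let $p$ be a prime. A field is {\em $p$-special} if its absolute Galois group is a pro-$p$ group. Its finite extensions are then $p$-special as well. Throughout this section $F$ is $p$-special, so that for any Cartan subalgebra the Galois group acts on $\Phi$ through a $p$-group $\Gamma\subset\Aut\Phi$. We use repeatedly that $\Gamma$ has a fixed point on any finite $\Gamma$-set whose cardinality is prime to $p$.

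\subsection{The case $p=2$}

\begin{prop}\label{two}
If $F$ is $2$-special and $\g$ has type $D_{2m}$, $F_4$, $E_7$ or $E_8$, then $\g$ has a frame.
\end{prop}

\begin{proof}
We show that every $2$-subgroup $\Gamma\subset\Aut\Phi$ stabilizes a root frame.

Write the roots of $D_{2m}$ as $\pm e_i\pm e_j$. Two orthogonal roots have equal or disjoint supports $\{i,j\}$, and up to sign there are two roots with a given support. Root frames therefore correspond to partitions of $\{1,\dots,2m\}$ into pairs. Their number is $1\cdot3\cdots(2m-1)$, which is odd.

The other types reduce to this one. The long roots of $F_4$ form a $\Gamma$-stable system of type $D_4$. The system $E_7$ has $63$ pairs $\pm\alpha$, so $\Gamma$ fixes one of them, and the roots orthogonal to it form a system of type $D_6$.

Finally let $X$ be the root lattice of $E_8$. Exactly $135$ classes in $X/2X$ are represented by vectors of squared length $4$, and $W$ is transitive on these vectors; see~\cite{CS}. So $\Gamma$ fixes the class of such a vector $v$, and it stabilizes the set of roots having even inner product with $v$. Taking $v=(2,0,\dots,0)$ in the usual coordinates, we see that this set is a system of type $D_8$.
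\end{proof}

\subsection{The case of odd $p$}

Here forms of $\Sl_p$ take the place of forms of $\Sl_2$.

\begin{lemma}\label{slp}
If $p$ is odd and $F$ is $p$-special, then every form of $\Sl_p^k$ has property {\em (O)}.
\end{lemma}

\begin{proof}
By Lemma~\ref{permanence} we may assume $k=1$. Since $F$ has no quadratic extension, the form is inner. It thus consists of the elements of reduced trace zero in a central simple algebra $A$ of degree $p$. If $A$ is split, use Prop.~\ref{levi}.

Otherwise $A$ is a division algebra. A nonzero linear form may be written $y\mapsto\Trd(xy)$, where $x\neq0$ and $\Trd x=0$. The field $F(x)$ has degree $p$, and it is cyclic because $F$ is $p$-special. By the Skolem--Noether theorem, some $z\in A^\times$ induces a generator of its Galois group by conjugation. Then $\Trd(xz^i)=0$ for $0<i<p$, and also for $i=0$. So the linear form vanishes on the elements of trace zero in the maximal subfield $F(z)$, and these make up a Cartan subalgebra.
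\end{proof}

\begin{prop}\label{odd}
Let $p$ be odd and let $F$ be $p$-special. If $\g$ has type $D_{2m}$, $F_4$, $E_7$ or $E_8$ and is not trialitarian, then $\g$ has property {\em (O)}.
\end{prop}

\begin{proof}
The group $\Br(F)$ has no $2$-torsion. In type $D_{2m}$ the algebra $A$ is therefore split, and Prop.~\ref{classical} gives a frame.

In the other types $\Aut\Phi=W$. The Weyl groups of $F_4$, $E_6$, $E_7$ and $E_8$ have orders
$$2^7\cdot3^2,\qquad 2^7\cdot3^4\cdot5,\qquad 2^{10}\cdot3^4\cdot5\cdot7,\qquad 2^{14}\cdot3^5\cdot5^2\cdot7.$$
The following table therefore gives a subsystem $\Psi$ for which $W(\Psi)$ has index prime to $p$ in $W$:
\begin{center}
\begin{tabular}{c|cccc}
 & $p=3$ & $p=5$ & $p=7$ & $p>7$\\
\hline
$F_4$ & $A_2\times A_2$ & $\emptyset$ & $\emptyset$ & $\emptyset$\\
$E_7$ & $E_6$ & $A_4$ & $A_6$ & $\emptyset$\\
$E_8$ & $E_6\times A_2$ & $A_4\times A_4$ & $A_6$ & $\emptyset$
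\end{tabular}
\end{center}
The three reducible entries have full rank, and arise by deleting a vertex from the extended Dynkin diagram. The others are generated by subsets of a base. By Sylow's theorem we may replace $\Psi$ by a conjugate and assume that $\Gamma\subset W(\Psi)$. By Lemma~\ref{permanence} and Prop.~\ref{levi}, it remains to show that the algebra attached to each component of $\Psi$ has property (O).

For the components of type $A_{p-1}$ this is Lemma~\ref{slp}. The only other component is $E_6$, with $p=3$. It contains $120$ subsystems of type $A_2$, each having an orthogonal complement of type $A_2\times A_2$. It thus has $40$ subsystems of type $A_2^3$, and $\Gamma$ stabilizes one of them. This gives a subalgebra of full rank which is a form of $\Sl_3^3$, and we conclude by Lemmas~\ref{slp} and~\ref{permanence}.
\end{proof}

\section{Construction of elements which are not brackets}\label{examples}

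Let $\g_0$ be a complex simple Lie algebra of type $A_n$ ($n\geq2$), $D_{2k+1}$, $E_6$ or $D_4$. Let $r$ be its rank, $\gt$ a Cartan subalgebra, $\Phi$ the root system and $X$ the root lattice. We normalize the inner product so that the roots have squared length $2$. Then $X$ is an even lattice.

We define a prime $p$ and an automorphism $\gamma$ of $\Phi$ of order $p$. In the first three cases, let $p=2$ and $\gamma=-1$. In type $D_4$, identify $\Phi$ up to scaling with the $24$ units of the Hurwitz quaternions, let $p=3$, and let $\gamma$ be left multiplication by a unit of order $3$. In all cases
$$1+\gamma+\dots+\gamma^{p-1}=0.$$
Each $\gamma$-orbit $O\subset\Phi$ thus consists of $p$ roots with sum zero. We write $\g_O$ for the sum of the corresponding root spaces. The set $O\cup-O$ is a subsystem of type $A_{p-1}$, so $\g_O$ and $\g_{-O}$ generate a copy of $\Sl_p$.

\subsection{A finite abelian group of automorphisms}

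Choose an automorphism $\theta$ of $\g_0$ which preserves $\gt$ and induces $\gamma$ on $\Phi$. The finite group $X/(1-\gamma)X$ is killed by $p$. A character $\chi$ of this group defines an automorphism of $\g_0$, which is trivial on $\gt$ and acts by $\chi(\alpha)$ on the root space of $\alpha$. These automorphisms form a group $B_0$ which commutes with $\theta$.

The automorphism $\theta^p$ is trivial on $\gt$, so it acts on the root spaces through a character of $X$. This character is $\gamma$-invariant, since $\theta^p$ commutes with $\theta$. Hence $\theta^p\in B_0$, and the group
$$B=\langle B_0,\theta\rangle\subset\Aut\g_0$$
is a finite abelian $p$-group. Call a nonzero element of $\g_0$ {\em homogeneous} if it is an eigenvector for all of $B$.

\begin{lemma}\label{homogeneous}
The homogeneous elements have the following properties:
\begin{enumerate}
\item Each one lies in $\gt$ or in a single $\g_O$. In the second case, all of its $p$ coordinates are nonzero.
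\item Each one is semisimple.
\item If homogeneous elements $y\in\g_O$ and $y'\in\g_{O'}$ commute, and $O'\neq\pm O$, then $O$ is orthogonal to $O'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $1-\gamma$ multiplies squared lengths by $4$ if $p=2$, and by $3$ if $p=3$. The squared lengths in $(1-\gamma)X$ are therefore divisible by $8$, respectively by $6$. In particular no root lies in $(1-\gamma)X$. Suppose that $\alpha\neq\beta$ are roots which are congruent modulo $(1-\gamma)X$. If $p=2$, then $\alpha-\beta$ has squared length $8$, so $\beta=-\alpha$. If $p=3$, it has squared length $6$, so $(\alpha,\beta)=-1$. Were $\alpha$ outside the orbit of $\beta$, the same reasoning would give $(\alpha,\gamma^i\beta)=-1$ for all $i$, although these numbers sum to zero. It follows that the eigenspaces of $B_0$ are $\gt$ and the spaces $\g_O$. Since $\theta$ permutes the root spaces in $\g_O$ cyclically, we obtain (1).

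A homogeneous element of $\g_O$ is then a weighted cyclic permutation matrix in the corresponding copy of $\Sl_p$. Its $p$th power is a nonzero scalar. This proves (2).

For (3), suppose that $\alpha\in O$ is not orthogonal to $O'$. Its inner products with the $p\leq3$ roots of $O'$ lie in $\{0,\pm1\}$ and sum to zero. So there is exactly one $\beta\in O'$ with $(\alpha,\beta)=-1$, that is, with $\alpha+\beta\in\Phi$. By symmetry, the pairs in $O\times O'$ whose sum is a root are exactly the pairs $(\gamma^i\alpha,\gamma^i\beta)$. Hence $[y,y']$ is a sum of nonzero root vectors belonging to the $p$ distinct roots $\gamma^i(\alpha+\beta)$, and it does not vanish.
\end{proof}

\begin{prop}\label{complex}
There is a homogeneous element $x_0\in\gt$ which is not orthogonal to any $B$-stable abelian subalgebra of $\g_0$ of dimension $r$.
\end{prop}

\begin{proof}
For a $\gamma$-stable subset $S\subset\Phi$, let $\gt_S\subset\gt$ be the common kernel of the roots in $S$. We first show that every $B$-stable abelian subalgebra $\gc$ of dimension $r$ contains some nonzero $\gt_S$.

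Choose a basis of $\gc$ consisting of homogeneous elements. They are semisimple, so $\gc$ is a Cartan subalgebra and equals its own centralizer. Let $S$ be the union of the orbits $O$ for which $\g_O$ contains a basis vector. An element of $\gt$ centralizes $\gc$ exactly when it lies in $\gt_S$. Thus $\gc\cap\gt=\gt_S$.

Suppose that $\gt_S=0$, so that all $r$ basis vectors lie in spaces $\g_O$. At most $p-1$ of them lie in any one of our copies of $\Sl_p$. If $p=2$, Lemma~\ref{homogeneous} now gives $r$ mutually orthogonal roots. The product of their reflections is $-1$, which does not belong to $W$. If $p=3$, then $r=4$, and the lemma gives two orthogonal subsystems of type $A_2$. They span a lattice of determinant $9$ and finite index in $X$. This is impossible, because $X$ has determinant $4$. Therefore $\gt_S\neq0$.

Let $\zeta$ be a primitive $p$th root of unity, and let $\gt(\zeta)$ be the corresponding eigenspace of $\theta$ in $\gt$. The Killing form pairs $\gt(\zeta)$ perfectly with $\gt(\zeta^{-1})$. Each $\gt_S$ is $\theta$-stable and is spanned by rational combinations of coroots, so the characteristic polynomial of $\theta$ on it is a power of the $p$th cyclotomic polynomial. A nonzero $\gt_S$ therefore meets $\gt(\zeta^{-1})$ nontrivially, and $\gt_S^\perp\cap\gt(\zeta)$ is a proper subspace of $\gt(\zeta)$. Take $x_0\in\gt(\zeta)$ outside these finitely many subspaces.
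\end{proof}

\subsection{The twisted algebra}

Choose characters $\psi_1,\dots,\psi_s$ which identify $B$ with a product $\mu_{n_1}\times\dots\times\mu_{n_s}$ of groups of roots of unity. Let $B$ act on $L=\C(u_1,\dots,u_s)$ by $b(u_i)=\psi_i(b)u_i$. The fixed field is the rational function field
$$F=\C(u_1^{n_1},\dots,u_s^{n_s}).$$
Let $B$ act diagonally on $\g_0\otimes_\C L$, and put
$$\g=(\g_0\otimes_\C L)^B.$$
By Galois descent $\g\otimes_FL=\g_0\otimes_\C L$. So $\g$ is absolutely simple over $F$, of the same type as $\g_0$. Every character of $B$ occurs on a monomial in the $u_i$. We may therefore choose a monomial $u$ for which $x=x_0\otimes u$ lies in $\g$.

\begin{prop}\label{nonbracket}
If $F'/F$ is a finite extension of degree prime to $p$, then $x$ is not a bracket in $\g\otimes F'$.
\end{prop}

\begin{proof}
As $[L:F]$ is a power of $p$, the algebra $L'=L\otimes_FF'$ is a field. It is Galois over $F'$ with group $B$, and $\g\otimes F'=(\g_0\otimes_\C L')^B$.

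Let $v$ be the valuation on $L$ which assigns to a nonzero polynomial in the $u_i$ its lexicographically least exponent vector. It is $B$-invariant and has residue field $\C$. The extensions of $v$ to $L'$ also have residue field $\C$. There is no defect in residue characteristic $0$, so their ramification indices add up to $[L':L]=[F':F]$; see~\cite[\S 3.3]{EP}. The $p$-group $B$ permutes these extensions and preserves the ramification indices. Since the sum is prime to $p$, one extension is fixed by $B$. Its valuation ring $\OO$ is $B$-stable, and $B$ acts trivially on the residue field $\C$.

Suppose that $x$ is a bracket in $\g\otimes F'$. By Prop.~\ref{criterion} it is orthogonal to an abelian subalgebra $\gc'\subset\g\otimes F'$ of dimension $r$. The subspace $\gc'\otimes_{F'}L'$ of $\g_0\otimes_\C L'$ is abelian, orthogonal to $x_0$, and stable under the diagonal action of $B$. Its reduction with respect to $\OO$, in the sense of Section~\ref{notation}, is a $B$-stable abelian subalgebra of $\g_0$ of dimension $r$ which is orthogonal to $x_0$. This contradicts Prop.~\ref{complex}.
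\end{proof}

In type $D_4$ the group $B_0$ has order $9$, so that $B$ is generated by three elements. The example is then defined over a field of rational functions in at most three variables.

\subsection{Conclusion of the classification}

We can now assemble our results. Recall that $i(x)$ is the greatest common divisor of the degrees of the finite extensions over which $x$ is a bracket. Such extensions exist, by the split case of Prop.~\ref{levi}.

\begin{Theorem}\label{main}
Let $\g$ be an absolutely simple Lie algebra over a field $F$ of characteristic $0$, with Weyl group $W$.
\begin{enumerate}
\item If $\g$ has type $A_1$, $B_n$, $C_n$, $D_{4k+2}$ or $G_2$, then every element of $\g$ is a bracket.
\item If $-1\in W$ and $F$ is a local field or a number field, then every element of $\g$ is a bracket.
\item If $-1\in W$ and $\g$ is not trialitarian, then $i(x)=1$ for every $x\in\g$.
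\end{enumerate}
Conversely, for each of the types $A_n$ $(n\geq2)$, $D_{2k+1}$, $E_6$ and $D_4$ there is an algebra of that type, over a field of rational functions over $\C$, which has bracket width two. It contains an element $x$ for which $i(x)$ is even in the first three cases, and divisible by $3$ in the last.
\end{Theorem}

\begin{proof}
Claim (1) follows from Prop.~\ref{classical}, Cor.~\ref{framecor} and Prop.~\ref{criterion}. In claims (2) and (3) we may therefore assume that the type is $D_{2m}$, $F_4$, $E_7$ or $E_8$. Claim (2) then follows in the same way from Prop.~\ref{arithmetic}.

For (3), let $p$ be any prime, and let $F^{(p)}\subset\Fbar$ be the fixed field of a Sylow pro-$p$ subgroup of $\Gal(\Fbar/F)$. This field is $p$-special, and $\g$ is not trialitarian over it. By Props.~\ref{two} and~\ref{odd}, we have $x=[a,b]$ with $a,b\in\g\otimes F^{(p)}$. The elements $a$ and $b$ are defined over a finite subextension, whose degree is prime to $p$. So no prime divides $i(x)$.

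The converse is Prop.~\ref{nonbracket}, together with the theorem of Bergman and Nahlus~\cite{BN} that the bracket width is at most two.
\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[Akh15]{Akhiezer}
D.~Akhiezer, \emph{On the commutator map for real semisimple Lie algebras}, Mosc. Math. J. \textbf{15} (2015), 609--613.

\bibitem[AR94]{AR}
S.~A. Amitsur and L.~H. Rowen, \emph{Elements of reduced trace $0$}, Israel J. Math. \textbf{87} (1994), 161--179.

\bibitem[BN11]{BN}
G.~M. Bergman and N.~Nahlus, \emph{Homomorphisms on infinite direct product algebras, especially Lie algebras}, J. Algebra \textbf{333} (2011), 67--104.

\bibitem[Bro63]{Brown}
G.~Brown, \emph{On commutators in a simple Lie algebra}, Proc. Amer. Math. Soc. \textbf{14} (1963), 763--767.

\bibitem[CS99]{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, third ed., Springer-Verlag, New York, 1999.

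\bibitem[DKR21]{DKR}
A.~Dubouloz, B.~Kunyavski\u{\i}, and A.~Regeta, \emph{Bracket width of simple Lie algebras}, Doc. Math. \textbf{26} (2021), 1601--1627.

\bibitem[DT03]{DT}
D.~\v{Z}. Djokovi\'c and T.-Y. Tam, \emph{Some questions about semisimple Lie groups originating in matrix theory}, Canad. Math. Bull. \textbf{46} (2003), 332--343.

\bibitem[EK13]{EK}
A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras}, Mathematical Surveys and Monographs, vol. 189, Amer. Math. Soc., Providence, RI, 2013.

\bibitem[EP05]{EP}
A.~J. Engler and A.~Prestel, \emph{Valued fields}, Springer-Verlag, Berlin, 2005.

\bibitem[GKP18]{GKP}
N.~L. Gordeev, B.~\`E. Kunyavski\u{\i}, and E.~B. Plotkin, \emph{Geometry of word equations in simple algebraic groups over special fields}, Russian Math. Surveys \textbf{73} (2018), 753--796.

\bibitem[Jan26]{Jang}
H.-Y. Jang, \emph{A reduced-trace-zero element that is not a commutator in a central division algebra}, arXiv:2607.20315, 2026.

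\bibitem[KMRT98]{KMRT}
M.-A. Knus, A.~Merkurjev, M.~Rost, and J.-P. Tignol, \emph{The book of involutions}, Colloquium Publications, vol.~44, Amer. Math. Soc., Providence, RI, 1998.

\bibitem[Kos12]{Kostant}
B.~Kostant, \emph{The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group}, Mosc. Math. J. \textbf{12} (2012), 605--620.

\bibitem[MN17]{MN}
J.~Malkoun and N.~Nahlus, \emph{Commutators and Cartan subalgebras in Lie algebras of compact semisimple Lie groups}, J. Lie Theory \textbf{27} (2017), 1027--1032.

\bibitem[PR94]{PR}
V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, Boston, MA, 1994.

\bibitem[RY00]{RY}
Z.~Reichstein and B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.

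\bibitem[Sho36]{Shoda}
K.~Shoda, \emph{Einige S\"atze \"uber Matrizen}, Jap. J. Math. \textbf{13} (1936), 361--365.

\bibitem[Wei71]{Weisfeiler}
B.~Weisfeiler, \emph{Semisimple algebraic groups which are split over a quadratic extension}, Math. USSR-Izv. \textbf{5} (1971), 57--72.

\bibitem[Zus22]{Zusmanovich}
P.~Zusmanovich, \emph{On regular Lie algebras}, arXiv:2211.06640, 2022.

\end{thebibliography}

\end{document}
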